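\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\newcommand{\ca}{\operatorname{cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\dz}{\,\mathrm{d}z}

\begin{document}

\title[Higher integrability in noncylindrical domains]
{A short proof of global higher integrability in noncylindrical domains}
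\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moring, Sch\"atzler and Scheven on the
global higher integrability of the gradient for systems of parabolic
$p$-Laplace type, $p>\frac{2(n+1)}{n+2}$, in noncylindrical domains. One
estimate covers interior, lateral and initial cylinders, in both the degenerate
and the singular case. The proof also shows that the one-sided growth condition
on the domain and the term involving the initial values can be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $E\subset\R^n\times[0,T)$ be bounded and relatively open, with time slices
$E^t=\{x\in\R^n:(x,t)\in E\}$. We study solutions $u\colon E\to\R^N$ of
\begin{equation}\label{eq:pde}
\left\{
\begin{array}{rl}
\partial_tu-\Div\A(x,t,u,Du)=\Div\big(|F|^{p-2}F\big)&\text{in }E,\\[2pt]
u=g&\text{on }\bigcup_{t\in[0,T)}\partial E^t\times\{t\},\\[2pt]
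u=g_o&\text{on }E^0\times\{0\},
\end{array}
\right.
\end{equation}
where $\A$ is modeled on $|Du|^{p-2}Du$. The assumptions are listed in
Section~\ref{sec:setting}. The question is whether $Du$ is integrable over all
of $E$ to a power larger than $p$.

For elliptic problems, the local result goes back to Meyers \& Elcrat
\cite{ME}. Kilpel\"ainen \& Koskela \cite{KK} extended it up to the boundary of
domains with uniformly $p$-fat complement, using a theorem of Lewis
\cite{Lewis}. Local parabolic results were obtained by Giaquinta \& Struwe
\cite{GS} for $p=2$ and, by means of intrinsic cylinders, by Kinnunen \& Lewis
\cite{KL} for $p>\max\{1,\frac{2n}{n+2}\}$. A recent approach to the interior
reverse H\"older inequality, based on parabolic Poincar\'e inequalities, is due
to Kim \& Kinnunen \cite{KimK}. Global results in cylindrical domains were
proved by Parviainen \cite{P1,P2} and B\"ogelein \& Parviainen \cite{BP}.

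The noncylindrical case is due to Moring, Sch\"atzler \& Scheven \cite{MSS}.
Their proof uses a density theorem and an integration by parts formula from
\cite{SSSS1,SSSS2}. It then combines three reverse H\"older inequalities, of
which the interior and the initial one are adapted from \cite{B,BP}. We give a
proof that needs none of these results.

We write $Q_R(z_o)=B_R(x_o)\times(t_o-R^2,t_o+R^2)$ for $z_o=(x_o,t_o)$, and
$\dz=\mathrm{d}x\,\mathrm{d}t$. With $\hat p=\max\{2,p\}$ and its conjugate
exponent $\hat p'$, let
\[
G:=|Dg|^p+|\partial_tg|^{\hat p'}+|F|^p,
\qquad
d:=\begin{cases}
\frac p2&\text{if }p\ge2,\\[3pt]
\frac{p(2\beta-1)}{\beta(p(n+2)-2n)-2}&\text{if }p<2,
\end{cases}
\]
where $\beta$ is the exponent in \eqref{eq:two-sided}.

\begin{theorem}\label{thm:main}
Let $\frac{2(n+1)}{n+2}<p<\infty$. Assume that $\R^n\setminus E^t$ is uniformly
$p$-fat with constant $\alpha$ for every $t\in(0,T)$, and that
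\eqref{eq:two-sided}, \eqref{eq:beta} and \eqref{eq:A} hold. Let $u$ be a weak
solution of \eqref{eq:pde} in the sense of Definition~\ref{def:sol}. There are
constants $\eps_o\in(0,1]$ and $c$, depending only on
$n,p,C_o,C_1,M,\alpha,\beta$, such that for all $\eps\in(0,\eps_o]$ and all
cylinders $Q_{2R}=Q_{2R}(z_o)\subset\R^{n+1}$,
\begin{equation}\label{eq:main}
\begin{aligned}
\fint_{Q_R}|Du|^{p+\eps}\chi_E\dz
&\le c\max\{1,R\}^{(n+2)\frac{\eps d}{p}}
\bigg(1+\fint_{Q_{2R}}\big(|Du|^p+G\big)\chi_E\dz\bigg)^{1+\frac{\eps d}{p}}\\
&\quad+c\fint_{Q_{2R}}G^{1+\frac\eps p}\chi_E\dz .
\end{aligned}
\end{equation}
In particular, if $Dg,F\in L^{p+\sigma}(E)$ and
$\partial_tg\in L^{\hat p'(1+\sigma/p)}(E)$ for some $\sigma>0$, then
$Du\in L^{p+\eps_1}(E,\R^{Nn})$ with $\eps_1=\min\{\eps_o,\sigma\}$.
\end{theorem}

This contains \cite[Theorem~1.1]{MSS}, with the same scaling deficit $d$ and
the same dependence of the constants. That theorem additionally assumes a
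one-sided Sobolev type condition on the growth of $E$ and Sobolev regularity of
$g_o$. Its estimate has $Q_{4R}$ in the first term on the right and a further
nonnegative term involving $Dg_o$. It has no factor $\max\{1,R\}$, because it is
proved for $R\le1$. This restriction is made at the start of
\cite[Section~5]{MSS}, though not in the statement. Remark~\ref{rem:large} shows
that the estimate without the factor is false for large $R$.

Four observations shorten the proof.
\begin{enumerate}
\item The H\"older condition \eqref{eq:two-sided} alone yields an energy
\emph{identity}. A cut-off at distance $h$ from the lateral boundary has a time
derivative of size $h^{-1/\beta}$, and the lower bound on $\beta$ makes the
resulting error vanish as $h\downarrow0$.
\item We work with $u-g$ on every cylinder. This function vanishes initially,
so the initial boundary is not a separate case.
\item In the energy estimate we keep one factor of the cut-off function in every
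term involving the solution itself. The supremum in time can then be absorbed
at once, whether $p\ge2$ or $p<2$. Interior and lateral cylinders differ only in
the Poincar\'e inequality used on the time slices.
\item We let the radius decrease as the level increases. The covering argument
then gives a one-step recursion, which replaces the usual truncation and
iteration lemma.
\end{enumerate}

Several devices are borrowed. Boundary cut-offs controlled by Hardy's inequality
are used in noncylindrical domains in \cite{BDSS,SSSS2}; see \cite{BHL} for the
linear theory. The weighted means come from \cite{GS}. The intrinsic stopping
time comes from \cite{KL}, and we use it at a fixed level as in \cite{AM}. The
recursion is Widman's hole filling \cite{W}, applied to level sets as in
familiar proofs of the reverse H\"older inequality for Muckenhoupt weights. The
use of \eqref{eq:two-sided} to keep all slices of a small cylinder near the
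boundary, and the resulting value of $d$, are from \cite{MSS}.

Section~\ref{sec:prelim} contains the setting and the known inequalities that we
use. The energy identity is proved in Section~\ref{sec:energy}, the reverse
H\"older inequality in Section~\ref{sec:RH}, and Theorem~\ref{thm:main} in
Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Setting}\label{sec:setting}
Let $\ca_p$ denote the variational $p$-capacity. A closed set $A\subset\R^n$ is
\emph{uniformly $p$-fat} with constant $\alpha>0$ if
\[
\ca_p\big(A\cap\overline B_r(y),B_{2r}(y)\big)
\ge\alpha\ca_p\big(\overline B_r(y),B_{2r}(y)\big)
\qquad\text{for all $y\in A$ and $r>0$.}
\]
Put $\delta(x,t):=\dist(x,\R^n\setminus E^t)$. The motion of the domain is
restricted by
\begin{equation}\label{eq:two-sided}
\sup_{x\in\R^n\setminus E^t}\delta(x,t')\le M|t-t'|^\beta
\qquad\text{for all }t,t'\in[0,T),
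\end{equation}
where $M\ge1$ and
\begin{equation}\label{eq:beta}
\max\Big\{\tfrac12,\tfrac{2}{p(n+2)-2n}\Big\}<\beta\le1 .
\end{equation}
Applying \eqref{eq:two-sided} at a point of $\R^n\setminus E^t$ nearest to $x$,
and then exchanging the roles of $(x,t)$ and $(x',t')$, we get
\begin{equation}\label{eq:delta}
|\delta(x,t)-\delta(x',t')|\le|x-x'|+M|t-t'|^\beta .
\end{equation}
The vector field $\A\colon E\times\R^N\times\R^{Nn}\to\R^{Nn}$ is a
Carath\'eodory function with
\begin{equation}\label{eq:A}
\A(x,t,u,\xi)\cdot\xi\ge C_o|\xi|^p,\qquad|\A(x,t,u,\xi)|\le C_1|\xi|^{p-1},
\end{equation}
where $0<C_o\le C_1$. The data satisfy $g,Dg,F\in L^p(E)$,
$\partial_tg\in L^{\hat p'}(E)$, $g\chi_E\in L^\infty(0,T;L^2(\R^n))$,
$g_o\in L^2(E^0)$, and the compatibility condition
\begin{equation}\label{eq:compatible}
\lim_{h\downarrow0}\fint_0^h\int_{E^t}|g-g_o|^2\dx\dt=0 .
\end{equation}

\begin{definition}\label{def:sol}
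A map $u$ with $u,Du\in L^p(E)$ and $u\chi_E\in L^\infty(0,T;L^2(\R^n))$ is a
\emph{weak solution} of \eqref{eq:pde} if it satisfies the system in the sense
of distributions in the interior of $E$, if $(u-g)(t)\in W^{1,p}_0(E^t,\R^N)$
for a.e.\ $t\in(0,T)$, and if \eqref{eq:compatible} holds with $u$ in place of
$g$.
\end{definition}

\subsection{Further notation}
From now on the assumptions of Theorem~\ref{thm:main} are in force. On $E$ we
define
\[
w:=u-g,\quad\J:=\A(x,t,u,Du)+|F|^{p-2}F,\quad f:=-\partial_tg,\quad
H:=|Du|^p+G,
\]
and we extend $w,\J,f,G,H$ by zero to $\R^{n+1}$. Then $w$ belongs to
$L^p(0,T;W^{1,p}(\R^n))$ and to $L^\infty(0,T;L^2(\R^n))$, and
\begin{equation}\label{eq:w}
\partial_tw=\Div\J+f\ \text{ in the interior of }E,
\qquad
\lim_{h\downarrow0}\fint_0^h\int_{\R^n}|w|^2\dx\dt=0 .
\end{equation}
By \eqref{eq:A} and Young's inequality, with $c=c(p,C_o,C_1)$ and
$p'=\frac p{p-1}$,
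\begin{equation}\label{eq:structure}
\J\cdot Dw\ge\tfrac12C_oH-cG,\qquad|Dw|^p+|\J|^{p'}\le cH,\qquad
|f|^{\hat p'}\le G\le H .
\end{equation}
The intrinsic cylinders are
\[
Q^{(\lambda)}_\rho(z_o):=B_\rho(x_o)\times
\big(t_o-\lambda^{2-p}\rho^2,\,t_o+\lambda^{2-p}\rho^2\big).
\]
For fixed $\lambda>0$ they are the balls of the metric
$\max\{|x-x'|,(\lambda^{p-2}|t-t'|)^{1/2}\}$, for which Lebesgue measure is
doubling. Hence the $5r$-covering lemma and Lebesgue's differentiation theorem
apply to them \cite[Chapter~1]{Hei}.

\subsection{Auxiliary results}
We use the Sobolev--Poincar\'e inequality on a ball $B\subset\R^n$,
\begin{equation}\label{eq:SP}
\|v-(v)_B\|_{L^s(B)}\le c\|Dv\|_{L^q(B)}
\qquad\text{if }\tfrac1s>\tfrac1q-\tfrac1n,
\end{equation}
where $(v)_B$ is the mean value and $c=c(n,q,s,|B|)$. We also use the embedding
$L^\infty(0,T;L^2(B))\cap L^p(0,T;W^{1,p}_0(B))\subset L^{p(n+2)/n}(B\times(0,T))$,
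see \cite[Chapter~I, Proposition~3.1]{DiB}. Fatness enters only through the
following known lemma. We recall how it follows from the theorems of Lewis and
Maz'ya; the argument for \eqref{eq:Hardy} is that of \cite{Haj,KM}.

\begin{lemma}\label{lem:fat}
Let $\Omega\subset\R^n$ be a bounded open set whose complement is uniformly
$p$-fat with constant $\alpha$. There are $\gamma\in(1,p)$ and $c$, depending
only on $n,p,\alpha$, such that every $v\in W^{1,p}_0(\Omega,\R^N)$, extended by
zero, satisfies
\begin{gather}
\fint_{B_r(y)}|v|^\gamma\dx\le c\,r^\gamma\fint_{B_r(y)}|Dv|^\gamma\dx
\qquad\text{for all $y\notin\Omega$ and $r>0$,}\label{eq:Poincare}\\
\int_\Omega\frac{|v|^p}{\dist(x,\R^n\setminus\Omega)^p}\dx
\le c\int_\Omega|Dv|^p\dx .\label{eq:Hardy}
\end{gather}
\end{lemma}

\begin{proof}
Passing to $|v|$ and approximating, we may assume that
$v\in C_0^\infty(\Omega)$ is scalar. By Lewis' theorem (\cite{Lewis},
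\cite[Theorem~7.21]{KLV}), $\R^n\setminus\Omega$ is uniformly $\gamma$-fat for
some $\gamma\in(1,p)$, where $\gamma$ and the fatness constant depend only on
$n,p,\alpha$. Maz'ya's inequality \cite[Theorem~5.47]{KLV} states that
\[
\ca_\gamma\big(\{v=0\}\cap\overline B_{r/2}(y),B_r(y)\big)
\fint_{B_r(y)}|v|^\gamma\dx\le c(n,\gamma)\int_{B_r(y)}|Dv|^\gamma\dx .
\]
The capacity is at least $r^{n-\gamma}/c$, which gives \eqref{eq:Poincare}.
For $x\in\Omega$, take a nearest point $y\notin\Omega$ and let
$B=B_{2|x-y|}(y)$. With the maximal operator $\mathcal M$, the standard
pointwise bound for $v(x)-(v)_B$ and \eqref{eq:Poincare} give
\[
|v(x)|\le|v(x)-(v)_B|+|(v)_B|\le c\,|x-y|\,\mathcal M(|Dv|^\gamma)(x)^{1/\gamma}.
\]
Since $\mathcal M$ is bounded on $L^{p/\gamma}$, \eqref{eq:Hardy} follows.
\end{proof}

\section{Energy identity}\label{sec:energy}

The cut-off function in the next lemma need not vanish near the lateral
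boundary.

\begin{lemma}\label{lem:energy}
For every $\eta\in C_0^\infty(\R^n)$, the function
$t\mapsto\int\eta^2|w(t)|^2\dx$ has an absolutely continuous representative on
$[0,T]$, which vanishes at $t=0$ and satisfies
\begin{equation}\label{eq:energy}
\frac12\frac{\mathrm d}{\mathrm dt}\int\eta^2|w|^2\dx+\int\J\cdot D(\eta^2w)\dx
=\int\eta^2f\cdot w\dx .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove that
\begin{equation}\label{eq:energy-weak}
\int\Big(\tfrac12|w|^2\partial_t\varphi-\J\cdot D(\varphi w)
+\varphi f\cdot w\Big)\dz=0
\qquad\text{for all }\varphi\in C_0^\infty(\R^n\times(0,T)).
\end{equation}
Indeed, the choice $\varphi=\eta^2(x)\zeta(t)$ then gives \eqref{eq:energy} with
a derivative in $L^1(0,T)$, and the value at $t=0$ is determined by
\eqref{eq:w}.

If $\spt\varphi\subset E$, we mollify the equation in \eqref{eq:w} in space and
time, multiply by $\varphi$ times the mollification of $w$, and integrate by
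parts. Since $w\in L^2\cap L^p$, $Dw\in L^p$, $\J\in L^{p'}$ and
$f\in L^{\hat p'}$, we may pass to the limit and obtain \eqref{eq:energy-weak}.

For general $\varphi$ and small $h>0$, define $\tau$ by $M\tau^\beta=h/2$. Let
$\psi_h$ be the convolution of $\chi_{\{\delta>2h\}}$ with a standard mollifier
scaled to $B_{h/2}\times(-\tau,\tau)$. By \eqref{eq:delta}, on $\spt\varphi$ we
have $\psi_h=0$ where $\delta\le h$, and $\psi_h=1$ where $\delta>3h$. Moreover,
$|D\psi_h|\le c/h$ and $|\partial_t\psi_h|\le ch^{-1/\beta}$. Thus
\eqref{eq:energy-weak} holds for $\varphi\psi_h$, and $\psi_h\to1$ boundedly on
$E\cap\spt\varphi$. The terms containing derivatives of $\psi_h$ are at most
\[
c\,\|\varphi\|_{L^\infty}\int_{E\cap\{\delta\le3h\}}
\Big(|\J|\frac{|w|}{\delta}+\frac{|w|^2}{\delta^{1/\beta}}\Big)\dz .
\]
This tends to zero as $h\downarrow0$, provided that the integrand belongs to
$L^1(E)$. By \eqref{eq:Hardy} we have $w/\delta\in L^p(E)$, which settles the
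first summand. For the second, note that \eqref{eq:beta} gives
$(n+2)(\beta p-1)>n(2\beta-1)>0$. Young's inequality with exponent $\beta p>1$
therefore yields
\[
\frac{|w|^2}{\delta^{1/\beta}}\le\frac{|w|^p}{\delta^p}+|w|^m,
\qquad\text{where}\quad 0<m:=\frac{p(2\beta-1)}{\beta p-1}<\frac{p(n+2)}n .
\]
Since $E$ is bounded and $w\in L^{p(n+2)/n}(E)$, the proof is complete.
\end{proof}

\section{Reverse H\"older inequality}\label{sec:RH}

With $\gamma$ from Lemma~\ref{lem:fat}, we fix $q=q(n,p,\alpha)$ and define $s$
by
\begin{equation}\label{eq:exponents}
\max\Big\{\gamma,\ \hat p-1,\ \frac{n\hat p}{n+2}\Big\}<q<p,
\qquad\frac{\hat p-q}2+\frac qs=1 .
\end{equation}
Such a $q$ exists because $p>\max\{1,\frac{2n}{n+2}\}$. We have $2\le s<\infty$,
and $q>\frac{n\hat p}{n+2}$ is equivalent to $\frac1s>\frac1q-\frac1n$.

We need the reverse H\"older inequality only in the form of a lower bound. The
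cylinders in the next lemma may have any position relative to $E$.

\begin{lemma}\label{lem:RH}
There is $\kappa=\kappa(n,p,C_o,C_1,\alpha)>0$ with the following property. Let
$z_o\in\R^{n+1}$ and $\lambda,\rho>0$ satisfy
\begin{gather}
\rho\le1,\qquad8M(\lambda^{2-p}\rho^2)^\beta\le\rho,\label{eq:small}\\
\fint_{Q^{(\lambda)}_{8\rho}(z_o)}H\dz\le\lambda^p
\le\fint_{Q^{(\lambda)}_{\rho}(z_o)}H\dz .\label{eq:intrinsic}
\end{gather}
Then
\[
\fint_{Q^{(\lambda)}_{8\rho}(z_o)}
\bigg[\Big(\frac H{\lambda^p}\Big)^{\frac qp}+\frac G{\lambda^p}\bigg]\dz\ge\kappa .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: Rescaling.}
We replace $w,\J,f,G,H,\delta$ by
\[
\frac w{\lambda\rho},\quad\frac\J{\lambda^{p-1}},\quad
\frac{\rho f}{\lambda^{p-1}},\quad\frac G{\lambda^p},\quad
\frac H{\lambda^p},\quad\frac\delta\rho,
\]
evaluated at $(x_o+\rho x,\,t_o+\lambda^{2-p}\rho^2t)$. We transform $E$
accordingly and keep the notation. The interval $(0,T)$ becomes some interval
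$(T_1,T_2)$. The equation, the identity \eqref{eq:energy} and the inequality
\eqref{eq:Poincare} are invariant. The bounds \eqref{eq:structure} persist as
well: for $f$, we use $\rho\le1$ if $p\ge2$ and $\lambda^{2-p}\rho^2\le1$ if
$p<2$, both of which follow from \eqref{eq:small}. Now
$\fint_{Q_8}H\dz\le1\le\fint_{Q_1}H\dz$, and we have to bound
\[
Y:=\int_{Q_8}\big(H^{q/p}+G\big)\dz
\]
from below. Let $I:=(-4,4)\cap(T_1,T_2)$. Fix $\phi(x,t)=\eta(x)\zeta(t)$ in
$C_0^\infty(Q_2)$ with $0\le\phi\le1$ and $\phi=1$ on $Q_1$.

\emph{Step 2: Subtracting a mean value.}
By \eqref{eq:delta} and \eqref{eq:small}, the function $\delta(0,\cdot)$
oscillates by at most $1$ on $I$. Hence one of the following cases occurs.

(a) $\delta(0,t)<3$ for all $t\in I$. Then we put $v:=w$. For each $t\in I$
there is $y\notin E^t$ with $B_2\subset B_5(y)\subset B_8$. Applying
\eqref{eq:SP} and \eqref{eq:Poincare} on $B_5(y)$, we obtain
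\begin{equation}\label{eq:slice}
\|v(t)\|_{L^s(B_2)}\le c\|Dw(t)\|_{L^q(B_8)}\qquad\text{for a.e. }t\in I .
\end{equation}

(b) $\delta(0,t)\ge2$ for all $t\in I$, so that $B_2\times I\subset E$. Then we
put
\[
v:=w-a(t),\qquad a(t):=\int\eta^2w(t)\dx\Big/\int\eta^2\dx .
\]
Since $|a(t)-(w(t))_{B_2}|\le c\int_{B_2}|w(t)-(w(t))_{B_2}|\dx$, the estimate
\eqref{eq:slice} follows from \eqref{eq:SP} on $B_2$. Testing the equation with
$\eta^2$ times a function of $t$ shows that $a\in W^{1,1}(I)$ and
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\eta^2|a|^2\dx+\int\J\cdot D(\eta^2a)\dx
=\int\eta^2f\cdot a\dx .
\]
We subtract this from \eqref{eq:energy} and use
$\int\eta^2|v|^2\dx=\int\eta^2|w|^2\dx-\int\eta^2|a|^2\dx$.

In both cases, therefore, \eqref{eq:slice} holds, \eqref{eq:energy} holds on $I$
with $v$ in place of $w$, and $\int\eta^2|v|^2\dx\le\int\eta^2|w|^2\dx$.

\emph{Step 3: Absorption.}
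Since $Dv=Dw$, on $I$ we have
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int|\phi v|^2\dx+\int\phi^2\J\cdot Dw\dx
=\int\phi v\cdot\big(v\,\partial_t\phi-2\J D\phi+\phi f\big)\dx .
\]
The function $\int|\phi v|^2\dx$ vanishes at the left endpoint of $I$. If this
endpoint is $-4$, the reason is that $\phi$ vanishes there; if it is $T_1$, the
reason is Lemma~\ref{lem:energy}. Put
\[
S:=\sup_{t\in I}\|\phi v(t)\|_{L^2(B_2)}<\infty,\qquad
Z:=\bigg(\int_I\|v(t)\|_{L^s(B_2)}^q\dt\bigg)^{\frac1q}\le cY^{\frac1q},
\]
where the last bound follows from \eqref{eq:slice} and \eqref{eq:structure}.
Integrating in time and using \eqref{eq:structure}, we get
\begin{equation}\label{eq:Cacc}
S^2+\int_{Q_1}H\dz\le c\int_{B_2\times I}|\phi v|\big(|v|+|\J|+|f|\big)\dz+cY .
\end{equation}
Since $s\ge2$ and $q\ge1$,
\[
\int_{B_2\times I}|\phi v||v|\dz\le S\int_I\|v(t)\|_{L^2(B_2)}\dt\le cSZ .
\]
Next, $\hat p'\le p'$ and $\fint_{Q_8}H\dz\le1$ imply that the norms of $\J$ and
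$f$ in $L^{\hat p'}(Q_2)$ are at most $c$. H\"older's inequality on each time
slice, with the exponents in \eqref{eq:exponents}, gives
$\int_{B_2\times I}|\phi v|^{\hat p}\dz\le S^{\hat p-q}Z^q$. Hence
\[
\int_{B_2\times I}|\phi v|\big(|\J|+|f|\big)\dz
\le c\|\phi v\|_{L^{\hat p}(B_2\times I)}\le cS^{1-q/\hat p}Z^{q/\hat p}.
\]
We insert both bounds into \eqref{eq:Cacc} and absorb $S$ by Young's inequality.
The result is
\[
|Q_1|\le\int_{Q_1}H\dz\le c\Big(Y^{\frac2q}+Y^{\frac2{\hat p+q}}+Y\Big).
\]
Thus $Y$ is bounded below by a positive constant that depends only on
$n,p,C_o,C_1,\alpha$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix a cylinder $Q_{2R}$. Constants now depend only on
$n,p,C_o,C_1,M,\alpha,\beta$. Choose $K\ge2$ so large that
\begin{equation}\label{eq:K}
K^{-q}+K^{q-p}+K^{-p}\le\tfrac12\kappa\qquad\text{and}\qquad K^{2p/d}\ge2^{n+2}.
\end{equation}
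Put $\mu:=\max\big\{0,\frac{(2-p)\beta}{2\beta-1}\big\}$, so that
$\frac pd=2-(n+2)\mu$, and
\[
r:=(16M)^{-\frac1{2\beta-1}}\min\{1,R\},\qquad
\lambda_0:=\bigg(1+\frac1{|Q_r|}\int_{Q_{2R}}H\dz\bigg)^{\frac dp}.
\]
For $j\ge0$ let $\lambda_j:=K^{2j}\lambda_0$ and $R_j:=(1+2^{-j})R$. With
$Q_{R_j}$ concentric to $Q_{2R}$, define
\begin{align*}
U_j&:=Q_{R_j}\cap\{H>\lambda_j^p\},&\Phi_j&:=\int_{U_j}H\dz,\\
V_j&:=Q_{2R}\cap\{G>\lambda_j^p\},&\Psi_j&:=\int_{V_j}G\dz .
\end{align*}
These integrals are finite, and $U_{j+1}\subset U_j$.

\subsection{Stopping time}
Fix $j$ and let $\lambda:=K\lambda_j\ge1$. The averages of $H\chi_{Q_{2R}}$ over
$Q^{(\lambda)}_\rho(z)$ are continuous in $\rho$ and tend to zero as
$\rho\to\infty$. For a.e.\ $z\in U_{j+1}$ they tend to $H(z)>\lambda^p$ as
$\rho\downarrow0$. For such $z$ there is a largest radius $\rho=\rho_z$ with
\begin{equation}\label{eq:stop}
\fint_{Q^{(\lambda)}_\rho(z)}H\chi_{Q_{2R}}\dz\ge\lambda^p .
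\end{equation}
By \eqref{eq:stop}, the definition of $\lambda_0$, and \eqref{eq:K},
\[
\rho^{n+2}\lambda^2\le r^{n+2}\lambda_0^{p/d}
\le(2^{-j}r)^{n+2}\lambda^{p/d},
\qquad\text{that is,}\qquad\rho\le2^{-j}r\lambda^{-\mu}.
\]
This has two consequences. First, $\rho\le1$ and
$8M\lambda^{(2-p)\beta}\rho^{2\beta-1}\le8Mr^{2\beta-1}\le1$, which is
\eqref{eq:small}. Second, since $\mu\ge\max\{0,\frac{2-p}2\}$ and $r\le R/16$,
\[
8\rho\max\big\{1,\lambda^{\frac{2-p}2}\big\}\le2^{-j-1}R=R_j-R_{j+1}.
\]
Hence $Q(z):=Q^{(\lambda)}_{8\rho}(z)\subset Q_{R_j}\subset Q_{2R}$. Now
\eqref{eq:stop} and the maximality of $\rho$ give \eqref{eq:intrinsic}, so
Lemma~\ref{lem:RH} applies.

\subsection{Estimates on super-level sets}
We distinguish whether $H$ is at most $\lambda_j^p=K^{-p}\lambda^p$, larger than
$\lambda_{j+1}^p=K^p\lambda^p$, or in between, and whether $G$ exceeds
$\lambda_j^p$. This shows that on $Q(z)$
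\[
\Big(\frac H{\lambda^p}\Big)^{\frac qp}
\le K^{-q}+K^{q-p}\frac H{\lambda^p}
+K^{p-q}\frac H{\lambda^p}\chi_{U_j\setminus U_{j+1}},
\qquad
\frac G{\lambda^p}\le K^{-p}+\frac G{\lambda^p}\chi_{V_j}.
\]
We average over $Q(z)$ and use Lemma~\ref{lem:RH}, \eqref{eq:intrinsic} and
\eqref{eq:K} to obtain
\begin{equation}\label{eq:local}
\lambda^p|Q(z)|\le
c\int_{Q(z)}\big(H\chi_{U_j\setminus U_{j+1}}+G\chi_{V_j}\big)\dz .
\end{equation}
The covering lemma provides countably many disjoint cylinders $Q(z_i)$ such that
the cylinders $Q^{(\lambda)}_{40\rho_{z_i}}(z_i)$ cover almost all of $U_{j+1}$.
On each of the latter, the average of $H\chi_{Q_{2R}}$ is less than $\lambda^p$,
by the maximality of $\rho_{z_i}$. Together with \eqref{eq:local}, this yields
\[
\Phi_{j+1}\le5^{n+2}\sum_i\lambda^p|Q(z_i)|
\le c_*\big(\Phi_j-\Phi_{j+1}+\Psi_j\big).
\]
Adding $c_*\Phi_{j+1}$ to both sides, we arrive at
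\begin{equation}\label{eq:recursion}
\Phi_{j+1}\le\theta\,(\Phi_j+\Psi_j)\quad\text{for all }j\ge0,
\qquad\theta:=\frac{c_*}{1+c_*}<1 .
\end{equation}

\subsection{Summation}
Choose $\eps_o\in(0,1]$ with $\vartheta:=K^{2\eps_o}\theta<1$, and let
$0<\eps\le\eps_o$. The weights $\omega_j:=\lambda_{j+1}^\eps-\lambda_j^\eps$
satisfy $\omega_{j+1}=K^{2\eps}\omega_j$, so \eqref{eq:recursion} gives
$\omega_{j+1}\Phi_{j+1}\le\vartheta\,\omega_j(\Phi_j+\Psi_j)$. We sum over
$0\le j<k$, absorb the finite sum, and let $k\to\infty$. This gives
\[
(1-\vartheta)\sum_{j\ge0}\omega_j\Phi_j
\le\omega_0\Phi_0+\sum_{j\ge0}\omega_j\Psi_j .
\]
By telescoping,
\[
y^{\eps/p}-\lambda_0^\eps\le\sum_{j:\,\lambda_j^p<y}\omega_j\le K^2y^{\eps/p}
\qquad\text{for every }y\ge0 .
\]
We use the first of these bounds with $y=H$ and the second with $y=G$. Since
$Q_R\subset Q_{R_j}$ and $\omega_0\le K^2\lambda_0^\eps$, we conclude that
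\[
\int_{Q_R}H^{1+\frac\eps p}\dz
\le\lambda_0^\eps\int_{Q_R}H\dz+\sum_{j\ge0}\omega_j\Phi_j
\le c\lambda_0^\eps\int_{Q_{2R}}H\dz+c\int_{Q_{2R}}G^{1+\frac\eps p}\dz .
\]
Finally,
$\lambda_0^{p/d}\le c\max\{1,R\}^{n+2}\big(1+\fint_{Q_{2R}}H\dz\big)$, and
dividing by $|Q_R|$ gives \eqref{eq:main}. The last assertion of the theorem
follows by taking $\eps=\eps_1$ and $R$ so large that $E\subset Q_R$. \qed

\begin{remark}\label{rem:large}
Some dependence on $R$ is necessary in \eqref{eq:main} for large radii. For
$L\ge1$, let $u_L$ solve the heat equation in $E=B_L\times[0,L^2)$ with
$g(x,t)=t$, $g_o=0$ and $F=0$. All hypotheses of Theorem~\ref{thm:main} and of
\cite[Theorem~1.1]{MSS} hold with constants independent of $L$, and $G=1$ in
$E$. We have $u_L(x,t)=L^2u_1(x/L,t/L^2)$, and $Du_1\not\equiv0$ because $g$ is
not a solution. Take $z_o=0$ and $R^{n+2}=L^{n+4}$. Then $E\subset Q_R$, and
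\[
\fint_{Q_R}|Du_L|^{2+\eps}\chi_E\dz
=\frac{L^\eps}{|Q_1|}\int_{B_1\times(0,1)}|Du_1|^{2+\eps}\dz
\qquad\text{for all }\eps\ge0 .
\]
Thus, as $L\to\infty$, the left-hand side of \eqref{eq:main} is unbounded. The
right-hand side without the factor involving $\max\{1,R\}$ stays bounded, and so
does the right-hand side in \cite[Theorem~1.1]{MSS}.
\end{remark}

\end{document}
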